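# An elementary proof of the error exponent of CSI feedback in FDD massive MIMO

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khalilsarai, Song, Yang and Caire determined how fast the error of optimal channel-state feedback decays with the SNR. Their proof uses the remote rate–distortion coding theorem and reverse water-filling. We give a direct proof from the definition of a code, using one orthogonality identity, one Gaussian integral and one explicit scalar quantizer. It yields upper and lower bounds that match up to constants for every SNR, rate, block length and choice of pilots. We also correct the original training condition, which is necessary but not always sufficient.

## 1. The problem and previous work

### Model

We use the model of [1]. Logarithms are to base 2, and $^*$ denotes conjugate transpose.

A base station has $M$ antennas and $N$ subcarriers. The channel
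$$h=(h[1],\dots,h[N])\sim\mathcal{CN}(\mu,\Sigma),\qquad h[n]\in\mathbb C^M,$$
is drawn independently in each frame, and $r=\operatorname{rank}\Sigma\ge1$.

On each subcarrier in a set $\mathcal N_p$ the base station sends $T_p$ pilots, for a total of $\beta_{\rm tr}=T_p|\mathcal N_p|$. At SNR $s$ the user observes
$$\sqrt s\,x_{n,t}^*h[n]+z_{n,t},\qquad n\in\mathcal N_p,\quad 1\le t\le T_p, \tag{1}$$
with independent $\mathcal{CN}(0,1)$ noise. The normalized pilots $x_{n,t}\in\mathbb C^M$ are known at both ends and do not depend on $s$. *Gaussian pilots* are drawn once, independently, from $\mathcal{CN}(0,I/M)$. All mean squared errors are conditional on the pilots.

A *rate-$R$ code* of block length $S$ maps the observations of $S$ frames to one of at most $2^{SR}$ messages, and maps the message to estimates of the $S$ channels. Its distortion is $\mathbb E\|h-\hat h\|^2$ averaged over the frames. The remote distortion–rate function $D(s,R)$ is the infimum of the distortions of such codes.

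The uplink provides $\beta_{\rm fb}>0$ uses per frame of a channel of capacity $C=\log(M\kappa s)$, where $\kappa>0$ is fixed. As in [1], the error of rate–distortion feedback is
$$D_{\rm rd}(s)=D(s,\beta_{\rm fb}C).$$
Only $C=\log s+O(1)$ is used below.

### Previous work

The main theorem of [1] (Theorem 1 there; see also the conference version [2]) states that, almost surely over Gaussian pilots, as $s\to\infty$,
$$D_{\rm rd}(s)=\Theta(s^{-\alpha}),\qquad \alpha=\min(\beta_{\rm fb}/r,1)\,\mathbf 1\{\beta_{\rm tr}\ge r\}. \tag{2}$$

Its proof first computes $D(s,R)$ exactly. It invokes the coding theorem for remote sources, reduces to coding the MMSE estimate, and applies reverse water-filling to the eigenvalues of that estimate's covariance. It then expands the MMSE by the Woodbury identity and follows the eigenvalues and the water level as $s$ grows.

I know of no simpler proof, and recent work [3] still refers to [1, 2] for this law. Chen et al. [4] refine the exact formula at finite SNR, with bounds for full-rank channels when every subcarrier carries at least $M$ pilots. The general bounds for remote sources surveyed in [5] also start from the coding theorem. For a single subcarrier without feedback constraints, the training threshold $\beta_{\rm tr}\ge r$ appears in [6, 7].

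## 2. Results

Write $\Sigma=LL^*$ with $L\in\mathbb C^{MN\times r}$, and let $L_n$ be the $M\times r$ block of $L$ for subcarrier $n$. Let $A$ be the $\beta_{\rm tr}\times r$ matrix with rows $x_{n,t}^*L_n$. Put
$$m(s)=\operatorname{tr}(I+sA^*A)^{-1},$$
and let $\lambda_-$ and $\lambda_+$ be the smallest and largest positive eigenvalues of $\Sigma$.

**Theorem 1.** For all pilots, all $s>0$ and all $R\ge0$,
$$\lambda_-\max\{m(s),\;r2^{-R/r}\}\;\le\;D(s,R)\;\le\;\lambda_+\bigl(m(s)+22\pi^2\,r2^{-R/r}\bigr).$$
The upper bound is achieved by a fixed-length scalar quantizer acting on one frame at a time.

For $J\subseteq\mathcal N_p$, let $r_J$ be the rank of the covariance of $(h[n])_{n\in J}$, with $r_\emptyset=0$. Define
$$\rho=\min_{J\subseteq\mathcal N_p}\bigl(r_J+T_p|\mathcal N_p\setminus J|\bigr).$$

**Theorem 2.**

(a) For all pilots, $D_{\rm rd}(s)=\Theta(s^{-\alpha})$ with
$$\alpha=\min(\beta_{\rm fb}/r,1)\,\mathbf 1\{\operatorname{rank}A=r\}.$$

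(b) For Gaussian pilots, $\operatorname{rank}A=\rho$ almost surely.

The proof in [1] treats the rows of $A$ as nondegenerate Gaussian vectors in $\mathbb C^r$. When they are, $\operatorname{rank}A=\min(r,\beta_{\rm tr})$ almost surely, and part (a) alone gives (2).

The rows can be degenerate, however, and then **(2) as printed can be false**. Section 5 gives a counterexample. Part (b) is needed only to repair this point. Theorem 2 makes no additional assumption: it proves (2) in every case where (2) is true, and gives the correct exponent in all other cases.

### What is new

The main contribution is the simpler proof. A $\Theta$-statement does not need the exact value of $D$, so training noise and feedback rate can be treated separately.

- The rate converse is applied to the whitened channel, whose law does not depend on $s$.
- The quantizer needs only an upper bound on the variance of its input.

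As a result, the spectrum of the MMSE estimate never has to be studied. The proofs of Theorems 1 and 2 use no coding theorem, mutual information, random coding, water-filling or result of [1]. The counterexample and the exact training condition $\rho=r$ are also new for this problem, as far as I know.

The ingredients have classical origins, and each is proved in full below. Step 1 is the decomposition of Wolf and Ziv [8]. Step 2 is the Gaussian case of Shannon's lower bound [9], in an exponential form close to Berger's argument [10, §4.3]. Step 3 is companding [11] and gives a bound of the type due to Pierce [12]. Theorem 2(b) is a generic-vector form of Rado's theorem [13, 14].

## 3. Proof of Theorem 1

Write $h=\mu+Lg$ with $g\sim\mathcal{CN}(0,I_r)$. After subtracting the known mean, the observation (1) becomes
$$y=Bg+z,\qquad B=\sqrt s\,A.$$

An estimate $\hat g$ gives the estimate $\hat h=\mu+L\hat g$, with $\|h-\hat h\|^2\le\lambda_+\|g-\hat g\|^2$. Conversely, given any $\hat h$, let $\mu+L\hat g$ be its orthogonal projection onto $\mu+\operatorname{range}L$. Then $\|h-\hat h\|^2\ge\lambda_-\|g-\hat g\|^2$. It therefore suffices to prove the bounds for $g$, without the factors $\lambda_\pm$.

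**Step 1: noise costs $m(s)$.** Put $P=(I+B^*B)^{-1}$ and $u=PB^*y$. The error $e=g-u=P(g-B^*z)$ satisfies
$$\mathbb E[ey^*]=P(B^*-B^*)=0,\qquad \mathbb E[ee^*]=P(I+B^*B)P=P.$$
These vectors are jointly circular Gaussian, so $e$ is independent of $y$. Since frames are independent, $e$ is independent of the observations of all frames. Hence every estimate $\hat g$ formed from the observations satisfies
$$\mathbb E\|g-\hat g\|^2=m(s)+\mathbb E\|u-\hat g\|^2. \tag{3}$$
In particular, the distortion is at least $m(s)$.

**Step 2: finite rate costs at least $r2^{-R/r}$.** Stack the vectors $g$ of $S$ frames into $G\sim\mathcal{CN}(0,I_d)$, where $d=rS$. Put $\tau=2^{R/r}$. The estimate $\hat G$ lies in a codebook $\mathcal C$ with at most $2^{SR}=\tau^d$ points. Since $G$ has density $\pi^{-d}\exp(-\|w\|^2)$,
$$\mathbb E\exp\bigl(\|G\|^2-\tau\|G-\hat G\|^2\bigr)\le\sum_{c\in\mathcal C}\pi^{-d}\int_{\mathbb C^d}\exp(-\tau\|w-c\|^2)\,dw=|\mathcal C|\,\tau^{-d}\le1.$$
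Jensen's inequality gives $d-\tau\,\mathbb E\|G-\hat G\|^2\le0$. The distortion per frame is therefore at least $r/\tau=r2^{-R/r}$.

**Step 3: a scalar quantizer matches these bounds.** Let $k=\lfloor2^{R/(2r)}\rfloor$, so that $k\ge\frac12\,2^{R/(2r)}$. For real $x$, round $\arctan x$ toward zero to a multiple of $\pi/k$, and let $q(x)$ be the tangent of the result.

The interval $(-\pi/2,\pi/2)$ contains at most $k$ such multiples, so $q$ takes at most $k$ values. Since $\tan'=1+\tan^2$ and the rounding is toward zero, the mean value theorem gives
$$|x-q(x)|\le\frac\pi k\,(1+x^2). \tag{4}$$

Let $\hat g$ be obtained by applying $q$ to the $2r$ real coordinates of $u$. This uses at most $k^{2r}\le2^R$ messages per frame. By Step 1, $u$ has covariance $I-P\preceq I$. Each real coordinate $x$ is thus a centered Gaussian of variance at most $1/2$, and
$$\mathbb E(1+x^2)^2\le1+1+\tfrac34=\tfrac{11}4.$$
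Consequently
$$\mathbb E\|u-\hat g\|^2\le2r\cdot\frac{\pi^2}{k^2}\cdot\frac{11}4\le22\pi^2\,r2^{-R/r}.$$
Substituting in (3) proves the upper bound. ∎

## 4. Proof of Theorem 2

**(a)** Let $a_1,\dots,a_r\ge0$ be the eigenvalues of $A^*A$, which do not depend on $s$. Then
$$m(s)=\sum_{j=1}^r\frac1{1+sa_j}.$$
This is $\Theta(1/s)$ if $\operatorname{rank}A=r$, and lies in $[1,r]$ otherwise. For $R=\beta_{\rm fb}C$ we have $2^{-R/r}=\Theta(s^{-\beta_{\rm fb}/r})$. Theorem 1 gives
$$D_{\rm rd}(s)=\Theta\bigl(m(s)+s^{-\beta_{\rm fb}/r}\bigr),$$
which is the claim.

**(b)** Let $V_n$ be the row space of $L_n$, so that $r_J=\dim\sum_{n\in J}V_n$. The rows of $A$ from subcarriers in $J$ span at most $r_J$ dimensions, and there are $T_p|\mathcal N_p\setminus J|$ other rows. Hence
$$\operatorname{rank}A\le\rho\quad\text{for every choice of pilots.} \tag{5}$$

For Gaussian pilots, the following holds almost surely:

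> $(\ast)$ If a row from subcarrier $n$ lies in the span of a set of other rows, then all of $V_n$ lies in that span.

Indeed, condition on the other rows. If their span does not contain $V_n$, the pilots that put the given row in that span form a proper subspace of $\mathbb C^M$, which has probability zero. There are only finitely many choices of row and set.

Call a row *redundant* if it has a nonzero coefficient in some linear relation among the rows. Let $W$ be the span of the redundant rows, and let $J$ be the set of subcarriers that have a redundant row.

Each redundant row is a combination of other redundant rows. By $(\ast)$, $V_n\subseteq W$ for all $n\in J$, so $\dim W\ge r_J$. The remaining rows occur in no relation, so they are linearly independent modulo $W$. They include all rows from $\mathcal N_p\setminus J$. Therefore
$$\operatorname{rank}A\ge r_J+T_p|\mathcal N_p\setminus J|\ge\rho.\qquad∎$$

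## 5. Exactly when the printed formula holds

Taking $J=\emptyset$ and $J=\mathcal N_p$ shows that $\rho\le\min(r,\beta_{\rm tr})$. By Theorem 2, formula (2) always holds when $\beta_{\rm tr}<r$. When $\beta_{\rm tr}\ge r$, it holds if and only if $\rho=r$; otherwise the true exponent is $0$.

In each of the following cases $\rho=\min(r,\beta_{\rm tr})$, so (2) holds as printed.

1. **Each pilot subcarrier has covariance of rank $r$.** Then $r_J=r$ for all $J\ne\emptyset$. This includes $N=1$. It also includes the synthetic multipath model of [1] when the steering vectors are linearly independent, because $L_n$ can then be taken to be the matrix of steering vectors times a diagonal matrix of phases.

2. **Every subcarrier carries $T_p\ge M$ pilots.** Then $r\le r_J+M|\mathcal N_p\setminus J|$ for every $J$, so $\rho=r$.

3. **$T_p\le M$ and $L$ is generic.** Choose distinct coordinate vectors as the pilots on each subcarrier. Then $A$ is a fixed $\beta_{\rm tr}\times r$ submatrix of $L$, and has full rank for Lebesgue-almost every $L$. Now apply (5).

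**A counterexample to (2).** Let $M=3$, $N=2$, $\mathcal N_p=\{1,2\}$, $T_p=2$, $\mu=0$ and
$$\Sigma=\operatorname{diag}(1,1,1,1,0,0).$$
Then $r=\beta_{\rm tr}=4$, so (2) predicts that the error tends to zero.

For any pilots, choose a unit vector $v\in\mathbb C^3$ orthogonal to the two pilots of subcarrier 1. The variable $v^*h[1]\sim\mathcal{CN}(0,1)$ is independent of every observation. Thus every feedback scheme has error at least $1$ at every SNR. In agreement with Theorem 2, the set $J=\{2\}$ gives $\rho\le3<r$.

## 6. Remark on the noisy uplink

Before stating its theorem, [1] replaces the uplink by $\beta_{\rm fb}C$ reliable bits per frame, and we have done the same. The exponent is unchanged if one instead allows arbitrary joint source–channel codes over a memoryless link of capacity $C$. This variant needs only standard facts about channels [15].

For the upper bound, use Step 3 with $R=\beta_{\rm fb}C-1$ and $s$ large. Send the messages of $S$ frames with a channel code whose maximal error probability tends to zero as $S\to\infty$. Such codes exist at every rate below capacity. The per-frame codebook is finite and does not depend on $S$, so decoding errors add $o(1)$ to the distortion.

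For the lower bound, Step 1 is unchanged because the link noise is independent. Data processing and the maximum-entropy property of the Gaussian give
$$S\beta_{\rm fb}C\;\ge\;I(G;\hat G)\;\ge\;d\log\frac{d}{\mathbb E\|G-\hat G\|^2},$$
which is the conclusion of Step 2 with $R=\beta_{\rm fb}C$.

## References

1. M. Barzegar Khalilsarai, Y. Song, T. Yang, G. Caire, *FDD massive MIMO channel training: optimal rate-distortion bounds and the efficiency of "one-shot" schemes*, arXiv:2207.10591. Statements above refer to the arXiv version.
2. M. Barzegar Khalilsarai, Y. Song, T. Yang, G. Caire, *Channel state acquisition in FDD massive MIMO: rate-distortion bound and effectiveness of "analog" feedback*, ISIT 2022, arXiv:2202.01515.
3. Y. Song, T. Yang, K. Zhi, S. Li, G. Caire, *Prior-aided masked vector quantization CSI feedback for FDD massive MIMO systems*, arXiv:2609.17769.
4. S. Chen, J. Gao, Y. Shi, Y. Wu, G. Caire, H. V. Poor, W. Zhang, *FDD CSI feedback under finite downlink training: a rate-distortion perspective*, arXiv:2602.06479.
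5. M. Gastpar, E. Sula, *Shannon bounds for quadratic rate-distortion problems*, arXiv:2409.14822.
6. J. Fang, X. Li, H. Li, F. Gao, *Low-rank covariance-assisted downlink training and channel estimation for FDD massive MIMO systems*, arXiv:1607.08841.
7. M. Barzegar Khalilsarai, S. Haghighatshoar, X. Yi, G. Caire, *FDD massive MIMO via UL/DL channel covariance extrapolation and active channel sparsification*, arXiv:1803.05754.
8. J. K. Wolf, J. Ziv, *Transmission of noisy information to a noisy receiver with minimum distortion*, IEEE Trans. Inf. Theory 16 (1970).
9. C. E. Shannon, *Coding theorems for a discrete source with a fidelity criterion*, IRE Nat. Conv. Rec., part 4 (1959).
10. T. Berger, *Rate Distortion Theory*, Prentice-Hall, 1971.
11. W. R. Bennett, *Spectra of quantized signals*, Bell Syst. Tech. J. 27 (1948).
12. J. N. Pierce, *Asymptotic quantizing error for unbounded random variables*, IEEE Trans. Inf. Theory 16 (1970).
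13. R. Rado, *A theorem on independence relations*, Quart. J. Math. 13 (1942).
14. L. Lovász, *Flats in matroids and geometric graphs*, in Combinatorial Surveys, Academic Press, 1977.
15. T. M. Cover, J. A. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006.
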